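\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Exp}{\mathop{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\veca}{\mathbf{a}}
\newcommand{\vecj}{\mathbf{j}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\mcsp}{\textsf{Max-CSP}}
\newcommand{\mcut}{\textsf{Max-CUT}}
\newcommand{\yes}{\textbf{YES}}
\newcommand{\no}{\textbf{NO}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ber}{\mathrm{Ber}}
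\newcommand{\tv}{\mathrm{tv}}

\title{Approximation resistance of CSPs with randomly ordered constraints:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saxena, Singer, Sudan and Velusamy proved that a constraint satisfaction problem (CSP) whose predicates weakly support one-wise independence has no non-trivial approximation in $o(\sqrt n)$ space, even if the constraints are streamed in random order. Their proof reduces from a communication problem, which they analyze using Fourier analysis over $\Z_q$ and a study of cycles and connected components in random hypergraphs.

We give a short, self-contained proof that uses none of these. We follow the algorithm one constraint at a time, and show that each step adds only $O(s^2/n^2)$ to the Kullback--Leibler divergence between its $s$-bit states on a planted instance and on a random one. This estimate comes from two applications of Khintchine's inequality. The proof covers all arities and alphabets, has perfect completeness, and gives the explicit bound $\Omega(\epsilon\sqrt n)$ for beating the trivial ratio by $\epsilon$.
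\end{abstract}

\section{Introduction}

This paper gives a new proof of the space lower bound of Saxena, Singer, Sudan and Velusamy~\cite{SSSV23} for approximating constraint satisfaction problems in randomly ordered streams. We first recall the setting. Experts can begin at Section~\ref{ssec:prev}.

\paragraph{Constraint satisfaction problems:}
Let $\cF$ be a non-empty family of predicates $f:\Z_q^k\to\{0,1\}$. A \emph{constraint} on $n$ variables is a pair $(f,\vecj)$, where $f\in\cF$ and $\vecj=(j_1,\ldots,j_k)$ is a tuple of distinct elements of $[n]$. For an assignment $\veca\in\Z_q^n$ we write $\veca_\vecj=(a_{j_1},\ldots,a_{j_k})$, and we say that $\veca$ satisfies the constraint if $f(\veca_\vecj)=1$. An instance $\Psi$ of $\mcsp(\cF)$ is a list of constraints, with repetitions allowed. Its value $\val_\Psi$ is the largest fraction of them that one assignment satisfies. An \emph{$\alpha$-approximation} is a number in $[\alpha\cdot\val_\Psi,\val_\Psi]$. The trivial ratio is $\rho_{\min}(\cF)=\inf_\Psi\val_\Psi$, which is achieved without reading the input.

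\paragraph{Streaming algorithms:}
A streaming algorithm reads the constraints once and keeps only $s$ bits between consecutive constraints. In the \emph{random-order} model the instance is arbitrary, but its constraints are shuffled uniformly before they are read. The success probability is taken over the shuffle and the algorithm's coins.

\subsection{Previous work}\label{ssec:prev}

Kapralov, Khanna and Sudan~\cite{KKS15} showed that beating the ratio $1/2$ for $\mcut$ takes $\Omega(\sqrt n)$ space in random order. They built on the Fourier-analytic treatment of Boolean hidden matching by Gavinsky, Kempe, Kerenidis, Raz and de~Wolf~\cite{GKK08}. Chou, Golovnev, Sudan and Velusamy~\cite{CGSV24} proved an $\Omega(\sqrt n)$ bound in adversarial order for all families that weakly support one-wise independence, and \cite{SSSV23} extended it to random order. We know of no other proof of this extension. (The same paper gives algorithms for \textsf{Max-DICUT}. These are independent of the lower bound, and we do not revisit them.)

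For adversarial order, linear lower bounds are now known, first for $\mcut$~\cite{KK19} and recently for much wider classes~\cite{FMW26,STV26}. They do not apply to random order. Whether the bound for $\mcut$ is linear in random order as well is one of the questions raised by Singer~\cite{Sin25}.

Our method comes from work on memory-bounded distinguishers. The idea of bounding the advantage by a sum of entropy losses, one for each sample, is due to Jaeger and Tessaro~\cite{JT19}. Dai, Tessaro and Zhang~\cite{DTZ20} obtained time-memory trade-offs for XORs of random entries of a secret table. Garg, Kothari and Raz~\cite{GKR20} treated resilient Boolean predicates by a hybrid argument over single samples, showing that the memory state predicts the next sample poorly. Garg, He and Papakonstantinou~\cite{GHP26} use an information-theoretic potential for a problem about repeated queries, although for cut problems they follow the route of~\cite{KKS15}.

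\subsection{Main result}

A predicate $f$ \emph{supports one-wise independence} if some distribution $\cD_f$ on $f^{-1}(1)$ has all $k$ of its marginals uniform on $\Z_q$. A family $\cF$ \emph{weakly supports one-wise independence} if it has a non-empty subfamily $\cF'$, consisting of such predicates, with $\rho_{\min}(\cF')=\rho_{\min}(\cF)$.

\begin{theorem}\label{thm:main}
For all $k,q$ there is a constant $c>0$ with the following property. Let $\cF\subseteq\{f:\Z_q^k\to\{0,1\}\}$ weakly support one-wise independence, and let $\rho=\rho_{\min}(\cF)$, $0<\epsilon\le 1-\rho$ and $\delta>0$. Suppose that a random-order streaming algorithm on $n$ variables accepts every instance of value $1$ and rejects every instance of value less than $\rho+\epsilon$, in each case with probability at least $1/2+\delta$. If $n$ is sufficiently large in terms of $\cF,\epsilon,\delta$, then the algorithm uses at least $c\,\delta\epsilon\sqrt n$ bits of space.
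\end{theorem}

A $(\rho+\epsilon)$-approximation algorithm solves this gap problem: accept if its output is at least $\rho+\epsilon$. Ratios above $1$ are impossible, and finitely many small $n$ can be absorbed into the constant. So for every $\epsilon>0$ there is a $\tau>0$ such that $(\rho+\epsilon)$-approximating $\mcsp(\cF)$ in random order requires $\tau\sqrt n$ space. This is \cite[Theorem~1.4]{SSSV23}. Theorem~\ref{thm:main} also includes the stronger form proved there, with perfect completeness and any constant advantage.

\subsection{Technical contributions}

We use essentially the hard instances of \cite{SSSV23}, in which $\Theta(n)$ random constraints are proposed and each is kept or discarded by a coin toss. What is new is their analysis.

The proofs in \cite{KKS15,SSSV23} cut the stream into a constant number of blocks and bound the statistical distance contributed by each. A block is a random hypergraph with linearly many edges, and most of the work goes into controlling how these edges interact. A block with just one constraint has no interactions. But an $s$-bit state can bias one constraint by about $s/n$ in statistical distance, and adding this up over $\Theta(n)$ steps gives nothing.

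We therefore add up Kullback--Leibler divergence, as in \cite{JT19}. Divergence is quadratic in the bias, so one step costs $O(s^2/n^2)$ and the entire stream costs $O(s^2/n)$. This is small precisely when $s\ll\sqrt n$. Since only one constraint is ever examined, no hypergraph appears in the proof.

It remains to bound the bias of one constraint. One-wise independence removes the terms that involve a single variable. Every remaining term involves at least two, and we freeze all but two of them. Hence, whatever the arity, we need only a level-two inequality (Lemma~\ref{lem:level2}). That inequality is a variant of a classical one~\cite{Bon70,KKL88}, and deriving it from a moment bound by duality is standard (see \cite[Chapter~9]{OD14}). We prove it in full.

\section{Preliminaries}

\subsection{The streaming model}

We use the model of \cite{SSSV23}. For a given $n$, a deterministic algorithm with space $s\ge1$ consists of an initial state in $\{0,1\}^s$, a function that maps the current state and the next constraint to the next state, and a function that maps the final state to the output. These functions are arbitrary. A randomized algorithm with space $s$ is a distribution over deterministic ones.

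\subsection{Analytical tools}

For random variables $U,U'$ with finite range, $\KL(U\,\|\,U')$ is the Kullback--Leibler divergence between their laws, in nats, and $\|U-U'\|_\tv$ is the total variation distance. We quote only the following textbook facts.

\begin{fact}[see \cite{CT06}]\label{fact:kl}
Divergence has the following properties.
\begin{enumerate}
\item (Data processing) $\KL(g(U)\,\|\,g(U'))\le\KL(U\,\|\,U')$ for every function $g$.
\item (Chain rule) $\KL(U,V\,\|\,U',V')=\KL(U\,\|\,U')+\Exp_{u\sim U}\KL\big((V\mid U=u)\,\|\,(V'\mid U'=u)\big)$.
\item (Pinsker) $\|U-U'\|_\tv^2\le\frac12\KL(U\,\|\,U')$.
\item $\KL(\Ber(r)\,\|\,\Ber(p))\le\frac{(r-p)^2}{p(1-p)}$, as follows from $\ln z\le z-1$.
\end{enumerate}
\end{fact}

\begin{fact}[Hoeffding~\cite{Hoe63}]\label{fact:hoeffding}
If $\xi_1,\ldots,\xi_T$ are independent, lie in an interval of length $1$, and have means at most $-\gamma<0$, then $\Pr[\sum_t\xi_t\ge0]\le e^{-2\gamma^2T}$.
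\end{fact}

We also use Khintchine's inequality, whose usual proof we recall.

\begin{lemma}[Khintchine]\label{lem:khintchine}
Let $X_1,\ldots,X_m\in[-1,1]$ be independent with mean zero. For all real $c_1,\ldots,c_m$ and every integer $s\ge1$,
\[
\Exp\Big[\Big(\sum_u c_uX_u\Big)^{2s}\Big]\le \Big(s\sum_u c_u^2\Big)^{s}.
\]
\end{lemma}

\begin{proof}
By convexity, the left side does not decrease when each $X_u$ is replaced by a uniform sign. Expanding the power shows that it does not decrease when the signs are replaced by standard Gaussians, whose odd moments are $0$ and whose even moments are at least $1$. It then equals $1\cdot3\cdots(2s-1)\cdot(\sum_u c_u^2)^s$, and $1\cdot3\cdots(2s-1)\le s^s$ by the AM--GM inequality.
\end{proof}

\section{The lower bound for $\mcsp$ in random order}

\subsection{The hard distributions}

Let $\cF,\rho,\epsilon$ be as in Theorem~\ref{thm:main}, and fix the subfamily $\cF'$ and the distributions $\cD_f$ for $f\in\cF'$. We have $k,q\ge2$, since otherwise every $f\in\cF'$ would be identically $1$ and $\rho$ would be $1$. By the definition of $\rho_{\min}(\cF')$, there is an instance $\Psi_0$ of $\mcsp(\cF')$, on $n_0$ variables say, with $\val_{\Psi_0}\le\rho+\epsilon/2$. Let $\lambda$ be the law of the predicate of a uniformly random constraint of $\Psi_0$. From now on,
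\[
n\ge\max\{n_0,2k\},\qquad p=q^{-k},\qquad T=\left\lceil\frac{4n\ln q}{p^2\epsilon^2}\right\rceil .
\]

\begin{definition}\label{def:dist}
Draw $\vecx\in\Z_q^n$ uniformly. Then perform $T$ trials, independently given $\vecx$. Trial $t$ draws a predicate $f_t\sim\lambda$, an independent uniform tuple $\vecj(t)$ of $k$ distinct elements of $[n]$, and then a bit $b_t$ that equals $1$ with probability
\[
\cD_{f_t}(\vecx_{\vecj(t)})\quad\text{in the \yes\ case},\qquad\qquad p\quad\text{in the \no\ case}.
\]
The instance $\Psi$ lists the constraints $(f_t,\vecj(t))$ with $b_t=1$, in order of $t$.
\end{definition}

Given $\vecx$ and the bits $b_1,\ldots,b_T$, the constraints of $\Psi$ are independent and identically distributed. So in both cases, \emph{shuffling $\Psi$ does not change its law}.

\subsection{Proof of Theorem~\ref{thm:main}}

The theorem follows from two statements. The first separates the values in the two cases, and the second says that a small memory cannot tell the cases apart.

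\begin{proposition}\label{prop:gap}
In the \yes\ case, $\vecx$ satisfies every constraint of $\Psi$. In the \no\ case, with probability at least $1-q^{-n}$, the instance $\Psi$ is non-empty and $\val_\Psi<\rho+\epsilon$.
\end{proposition}

\begin{theorem}\label{thm:indist}
Run a deterministic algorithm with space $s$ on $\Psi$. Its final states in the \yes\ and \no\ cases are at total variation distance at most $\sqrt{32(4q)^kT}\cdot s/n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the algorithm has space $s$. Using one more bit, make it accept the empty stream. Since shuffling preserves the law of $\Psi$, the random-order guarantee applies when $\Psi$ is read in its own order. By Proposition~\ref{prop:gap}, the algorithm accepts with probability at least $1/2+\delta$ in the \yes\ case and at most $1/2-\delta+q^{-n}$ in the \no\ case. For large $n$ the difference is at least $\delta$, and it remains so for some fixing of the algorithm's coins. Theorem~\ref{thm:indist}, together with $s+1\le 2s$ and $T\le5q^{2k}n\ln q/\epsilon^2$, now gives
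\[
\delta\le\sqrt{32(4q)^kT}\cdot\frac{s+1}{n}\le\sqrt{640(4q^3)^k\ln q}\cdot\frac{s}{\epsilon\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

\begin{proof}
In the \yes\ case, $b_t=1$ implies that $\vecx_{\vecj(t)}$ is in the support of $\cD_{f_t}$, and hence satisfies $f_t$.

In the \no\ case, fix $\veca\in\Z_q^n$. We can generate $(f_t,\vecj(t))$ by picking a uniform constraint of $\Psi_0$ and renaming its variables by a uniform injection $[n_0]\to[n]$. For each injection, $\veca$ satisfies at most a $\val_{\Psi_0}$ fraction of the renamed constraints. Thus $\Exp[f_t(\veca_{\vecj(t)})]\le\rho+\epsilon/2$. The variables
\[
\xi_t=b_t\cdot\big(f_t(\veca_{\vecj(t)})-\rho-\epsilon\big)\in[-\rho-\epsilon,\,1-\rho-\epsilon]
\]
are therefore independent with means at most $-p\epsilon/2$. By Fact~\ref{fact:hoeffding}, $\Pr[\sum_t\xi_t\ge0]\le e^{-p^2\epsilon^2T/2}\le q^{-2n}$. So with probability at least $1-q^{-n}$ the sum is negative for every $\veca$. In that event $\Psi$ is non-empty and $\val_\Psi<\rho+\epsilon$.
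\end{proof}

\section{Proof of Theorem~\ref{thm:indist}}

We need to know that $s$ bits of information about $\vecx$ hardly help in predicting the next bit $b_t$. The following lemma, proved in Section~\ref{sec:predict}, says this.

\begin{lemma}\label{lem:predict}
Let $\cD$ be a distribution on $\Z_q^k$ with uniform marginals. Let $\vecx\in\Z_q^n$ be uniform, and let $W$ be a random variable, jointly distributed with $\vecx$, that takes at most $2^s$ values. For a uniform tuple $\vecj$ of $k$ distinct indices, independent of $(\vecx,W)$,
\[
\Exp\Big[\big(\Exp[\cD(\vecx_\vecj)\mid W,\vecj]-p\big)^2\Big]\le\frac{32\cdot4^k s^2}{n^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:indist}]
Let $W_t$ be the state after $t$ trials in the \yes\ case, where a trial with $b_t=0$ leaves the state unchanged. Let $W_t'$ be the same in the \no\ case.

In both cases the state after trial $t$ is the same function of the previous state and $(f_t,\vecj(t),b_t)$. In both cases the pair $(f_t,\vecj(t))$ has the same law, and is independent of $\vecx$ and the previous state. Given the previous state and this pair, $b_t$ has law $\Ber(p)$ in the \no\ case and $\Ber(r_t)$ in the \yes\ case, where
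\[
r_t=\Exp\big[\cD_{f_t}(\vecx_{\vecj(t)})\;\big|\;W_{t-1},f_t,\vecj(t)\big].
\]
Data processing and the chain rule therefore give
\[
\KL(W_t\,\|\,W_t')\le\KL(W_{t-1}\,\|\,W_{t-1}')+\Exp\big[\KL(\Ber(r_t)\,\|\,\Ber(p))\big].
\]
By Fact~\ref{fact:kl}(4) and $p\le1/2$, the last term is at most $2q^k\Exp[(r_t-p)^2]$. Applying Lemma~\ref{lem:predict} with $W=W_{t-1}$, for each value of $f_t$, bounds this by $64(4q)^ks^2/n^2$. The initial states are equal, so $\KL(W_T\,\|\,W_T')\le64(4q)^kTs^2/n^2$. Pinsker's inequality completes the proof.
\end{proof}

\section{Predicting a single constraint}\label{sec:predict}

We first treat a product of two mean-zero factors, and then reduce Lemma~\ref{lem:predict} to that case.

\subsection{A level-two inequality}

\begin{lemma}\label{lem:level2}
Let $x_1,\ldots,x_n$ be independent, and for each $u\in[n]$ let $X_u,Y_u\in[-1,1]$ be mean-zero functions of $x_u$. Let $H$ and $W$ be any random variables on the same probability space such that $|H|\le1$ and $W$ takes at most $2^s$ values, where $s\ge1$ is an integer. Then
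\[
\sum_{u\ne v}\Exp\Big[\Exp[X_uY_vH\mid W]^2\Big]\le8s^2 .
\]
\end{lemma}

\begin{proof}
A uniformly random partition $[n]=L\sqcup R$ puts each ordered pair $u\ne v$ in $L\times R$ with probability $1/4$. So it suffices to fix a partition and bound the sum over $L\times R$ by $2s^2$. The variables $(X_u)_{u\in L}$ and $(Y_v)_{v\in R}$ are now mutually independent.

For $A\in\R^{L\times R}$ with Euclidean norm $\|A\|\le1$, put $Z_A=\sum_{u,v}A_{uv}X_uY_v$. Apply Lemma~\ref{lem:khintchine} to the $X_u$ with the $Y_v$ fixed, then the triangle inequality in $L^s$, and then Lemma~\ref{lem:khintchine} to the $Y_v$:
\begin{equation}\label{eq:moment}
\Exp[Z_A^{2s}]^{1/s}
\le s\,\Big\|\sum_u\Big(\sum_vA_{uv}Y_v\Big)^2\Big\|_{L^s}
\le s\sum_u\Big\|\Big(\sum_vA_{uv}Y_v\Big)^2\Big\|_{L^s}
\le s^2\sum_{u,v}A_{uv}^2\le s^2 .
\end{equation}

For each value $w$ of $W$, let $B(w)\in\R^{L\times R}$ have entries $\Exp[X_uY_vH\mid W=w]$. The sum we must bound is $\Exp\|B(W)\|^2$. Let $A(w)=B(w)/\|B(w)\|$, or $A(w)=0$ if $B(w)=0$. Then $\|B(w)\|=\Exp[Z_{A(w)}H\mid W=w]$, so $\|B(w)\|^2\le\Exp[Z_{A(w)}^2\mid W=w]$. Averaging over $w$, and using Jensen's inequality and \eqref{eq:moment},
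\[
\Exp\|B(W)\|^2\le\Exp\Big[\max_wZ_{A(w)}^2\Big]\le\Big(\sum_w\Exp\big[Z_{A(w)}^{2s}\big]\Big)^{1/s}\le(2^s)^{1/s}s^2=2s^2.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:predict}}

\begin{proof}
For $a,y\in\Z_q$ let $\phi_a(y)=\mathbf 1[y=a]-1/q$. This function is bounded by $1$ in absolute value and has mean zero for uniform $y$. For $\vecy\in\Z_q^k$,
\[
\cD(\vecy)=\Exp_{\veca\sim\cD}\prod_{i=1}^k\Big(\frac1q+\phi_{a_i}(y_i)\Big)=\sum_{S\subseteq[k]}q^{|S|-k}\Exp_{\veca\sim\cD}\prod_{i\in S}\phi_{a_i}(y_i).
\]
The term $S=\emptyset$ equals $p$. The terms with $|S|=1$ vanish, because each $a_i$ is uniform. Hence $\cD-p$ is a non-negative combination, with total weight at most $2^k$, of functions $G(\vecy)=\prod_{i\in S}\phi_{a_i}(y_i)$ with $|S|\ge2$. By the triangle inequality in $L^2$, it is enough to show that each such $G$ satisfies
\begin{equation}\label{eq:monomial}
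\Exp\Big[\Exp[G(\vecx_\vecj)\mid W,\vecj]^2\Big]\le\frac{32s^2}{n^2}.
\end{equation}

Relabel the coordinates so that $1,2\in S$, and fix $j_3,\ldots,j_k$. Then $G(\vecx_\vecj)=X_{j_1}Y_{j_2}H$, where $X_u=\phi_{a_1}(x_u)$, $Y_v=\phi_{a_2}(x_v)$, and $H\in[-1,1]$ is the product of the other factors. The variable $H$ does not depend on $(j_1,j_2)$. That pair is uniform over a set of $(n-k+2)(n-k+1)\ge n^2/4$ ordered pairs of distinct indices. By Lemma~\ref{lem:level2}, these pairs contribute at most $8s^2$ in total, so their average contribution is at most $32s^2/n^2$. Averaging over $j_3,\ldots,j_k$ gives \eqref{eq:monomial}.
\end{proof}

\end{document}
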